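\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rmd}{{\mathrm d}}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\rmi}{{\mathrm i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\UN}{{\mathrm U}(N)}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\Haar}{\rmd\mu^{\rm Haar}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
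\numberwithin{equation}{section}

\begin{document}
\title{Exact derivative moments for $L$-functions\\ over a fixed function field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a function field form of Hughes' conjecture on the joint moments
$|V|^{2k-2h}|V'|^{2h}$ of a Hardy function $V$ and its derivative, for every
integer $k\geq0$ and all admissible real $h$. The family consists of cusp
forms of prime conductor on $\GL(n)$ over $\Fq(X)$, with harmonic weights,
for any $q$ and any $n>k$. There is no error term: at each conductor the
moments are equal to those of the circular unitary ensemble of the
corresponding finite size. In particular, Winn's formul\ae\ for half-integer
$h$ are exact evaluations of moments of $L$-functions.
\end{abstract}

\section{Introduction}

Since the work of Montgomery \cite{Mon} on zeros, and of Keating and Snaith
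\cite{KS} on values, random unitary matrices have been the standard source of
predictions about $L$-functions. The matrix calculations have run a long way
ahead of arithmetic, and the distance is especially large for moments whose
exponents are not even integers.

For a matrix $U$ in the unitary group $\UN$, put
\begin{equation}\label{eq:V}
 Z_U(\theta)=\det(1-\rme^{-\rmi\theta}U),\qquad
 V_U(\theta)=\det(-U)^{-1/2}\,\rme^{\rmi N\theta/2}Z_U(\theta).
\end{equation}
The function $V_U$ is real, and the choice of square root will not matter.
The joint moments of the circular unitary ensemble (CUE) are
\begin{equation}\label{eq:FN}
 \tilde F_N(h,k)=\int_{\UN}|V_U(0)|^{2k-2h}|V_U'(0)|^{2h}\,\Haar,
 \qquad -\tfrac12<h<k+\tfrac12,
\end{equation}
and their leading coefficients are
\begin{equation}\label{eq:F}
 \tilde F(h,k)=\lim_{N\to\infty}N^{-k^2-2h}\tilde F_N(h,k).
\end{equation}
The counterpart of $V_U$ for the Riemann zeta function is Hardy's function
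$\mathcal Z(t)$. Building on work of Hall \cite{Hall} and of Conrey and Ghosh,
Hughes \cite{Hug} conjectured that
\begin{equation}\label{eq:conj}
 \frac1T\int_0^T|\mathcal Z(t)|^{2k-2h}|\mathcal Z'(t)|^{2h}\,\rmd t
 \sim A(k)\tilde F(h,k)(\log T)^{k^2+2h},
\end{equation}
where $A(k)$ is an Euler product which does not depend on $h$.

The right-hand side of \eqref{eq:conj} is now well understood. Integer $h$ was
treated by Hughes and by Dehaye \cite{Deh}. Winn \cite{Winn} evaluated
$\tilde F_N(h,k)$ and $\tilde F(h,k)$ for integer $k$ and half-integer $h$.
Assiotis, Keating and Warren \cite{AKW} proved that the limit \eqref{eq:F}
exists and is positive whenever $0\leq h<k+\frac12$. Descriptions by
Painlev\'e functions can be found in \cite{ABGS,BW}.

Much less is known about the left-hand side. For $k=1,2$ and integer $h$,
\eqref{eq:conj} follows from theorems of Ingham \cite{Ing} and Conrey
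\cite{Con}. On the Riemann hypothesis, Conrey and Ghosh \cite{CG1,CG2}
evaluated the case $(h,k)=(\frac12,1)$, and Winn showed that their constant
$(\rme^2-5)/4\pi$ is indeed $\tilde F(\frac12,1)$. We know of no other pair
$(h,k)$ with $k>0$ and $h\notin\Z$ for which a proof has been published. (To
the right of the critical line, see Najnudel and Wei \cite{NW}.)

Over a function field with $q$ constants, statements of this kind can be
deduced from the equidistribution theorems of Katz and Sarnak \cite{KaSa},
provided that $q\to\infty$ first. The proper analogue of \eqref{eq:conj} keeps
$q$ fixed and lets the conductor grow. In that r\'egime Andrade and Yiasemides
\cite{AY} have calculated moments of derivatives up to the fourth. Higher
integer moments, without derivatives, are known in the quadratic family when
$q$ is large in terms of the exponent \cite{BDPW,MPPR}. All of these results
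concern polynomials in the values of the $L$-function.

In this work we prove the analogue of \eqref{eq:conj} for every integer $k$
and all admissible real $h$, for automorphic $L$-functions of any fixed rank
$n>k$ over any fixed field $\Fq(X)$. More is true than was conjectured, since
the arithmetic moments turn out to be \emph{equal} to $\tilde F_N(h,k)$. The
result is unconditional. It does not settle \eqref{eq:conj} for the zeta
function itself, and the method requires $k$ to be an integer.

\section{Main results}\label{sec:main}

We begin by describing the family. Fix a prime power $q$ and an integer
$n\geq2$, and write
\[
 r=n-1,\qquad G_m=\GL(m),\qquad K=\Fq(X).
\]
A \emph{prime} $p$ is a monic irreducible polynomial. It has norm
$|p|=q^{\deg p}$, completion $K_p$ and valuation ring $\mathcal O_p$. The
remaining place $\infty$ has uniformiser $\varpi=1/X$. Let $\A$ be the ring of
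ad\`eles, and let $\psi=\psi_\infty\prod_p\psi_p$ be a non-trivial character of
$\A/K$ attached to the differential $\rmd X$. Thus $\psi_p$ has conductor
$\mathcal O_p$, while $\psi_\infty$ is trivial on $\varpi^2\mathcal O_\infty$
but not on $\varpi\mathcal O_\infty$.

Let $I\subset G_n(\mathcal O_\infty)$ be the group of matrices which are upper
unitriangular modulo $\varpi$, and set
\begin{equation}\label{eq:chi}
 \chi(j)=\psi_\infty\big(\varpi(j_{12}+\cdots+j_{n-1,n})+j_{n1}\big)
 \quad(j\in I),\qquad \Pi=\mat0{1_r}\varpi0 .
\end{equation}
The matrix $\Pi$ normalises $I$ and its character $\chi$, and $\Pi^n=\varpi$.
For each $\omega$ with $\omega^n=1$, extend $\chi$ to a character $\chi_\omega$
of $\tilde I=\langle\Pi\rangle K_\infty^\times I$ which is trivial on scalars
and has $\chi_\omega(\Pi)=\omega$. Compact induction of $\chi_\omega$ gives a
\emph{simple supercuspidal} representation $\sigma_\omega$ of $G_n(K_\infty)$.
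These $n$ representations are irreducible, supercuspidal and inequivalent, and
have conductor exponent $n+1$ \cite{GR,BH,KL}.

Let $Q$ be a prime of degree at least $n$, and put
\begin{equation}\label{eq:N}
 N=\deg Q-r .
\end{equation}
Every positive integer $N$ arises in this way. We define $\cF(Q)$ to be the
set of cuspidal automorphic representations $\pi$ of $G_n(\A)$, with trivial
central character, such that $\pi_p$ is unramified for $p\neq Q$, $\pi_Q$ has
conductor exponent $1$, and $\pi_\infty$ is one of the $\sigma_\omega$. This
set is finite, and we check in appendix \ref{app:nonempty} that it is not
empty.

For $\pi\in\cF(Q)$ the factor of $L(s,\pi)$ at $\infty$ is $1$, so that
\begin{equation}\label{eq:euler}
 L(s,\pi)=\prod_p\prod_i(1-\alpha_{p,i}|p|^{-s})^{-1},
\end{equation}
with $n$ parameters $\alpha_{p,i}$ for $p\neq Q$ and at most $r$ for $p=Q$. By
\cite{GJ} this is a polynomial in $q^{-s}$, and
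\begin{equation}\label{eq:fe}
 L(s,\pi)=\epsilon_\pi\,q^{N(1/2-s)}L(1-s,\tilde\pi),
\end{equation}
the exponent being $\deg Q+(n+1)-2n=N$. The Riemann hypothesis holds for it
\cite[th\'eor\`eme VI.10]{Laf}. Hence there is a matrix $U_\pi\in\UN$, unique
up to conjugacy, with
\begin{equation}\label{eq:U}
 L(s,\pi)=\det(1-q^{1/2-s}U_\pi),\qquad \epsilon_\pi=\det(-U_\pi).
\end{equation}
The Hardy function of $\pi$ is $V_\pi=V_{U_\pi}$. It is real, and
$|V_\pi(t\log q)|=|L(\frac12+\rmi t,\pi)|$.

Let $\varphi_\pi$ be the newform in $\pi$ with first Fourier coefficient $1$
(see section \ref{sec:whittaker}). We use the harmonic weights
\begin{equation}\label{eq:w}
 w_\pi=\|\varphi_\pi\|^{-2}\Big/\sum_{\pi'\in\cF(Q)}\|\varphi_{\pi'}\|^{-2},
\end{equation}
where $\|\cdot\|$ is the Petersson norm. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $k$ be an integer with $0\leq k<n$, and let $h$ be real with
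$-\frac12<h<k+\frac12$. For every $q$ and every prime $Q$ of degree $N+n-1$,
\begin{equation}\label{eq:main}
 \sum_{\pi\in\cF(Q)}\frac{w_\pi}{2\pi}\int_0^{2\pi}
 |V_\pi(\theta)|^{2k-2h}|V_\pi'(\theta)|^{2h}\,\rmd\theta=\tilde F_N(h,k).
\end{equation}
\end{theorem}

Letting $\deg Q\to\infty$ gives the analogue of \eqref{eq:conj} (proposition
\ref{prop:limit}). Theorem \ref{thm:main} is a special case of an equality of
distributions, which also holds for higher derivatives.

\begin{theorem}\label{thm:law}
Let $k$ and $m$ be integers with $0\leq k<n$ and $m\geq0$. For every Borel
function $\Phi:\R\to[0,\infty]$,
\begin{equation}\label{eq:law}
 \sum_{\pi\in\cF(Q)}\frac{w_\pi}{2\pi}\int_0^{2\pi}V_\pi^{(m)}(\theta)^{2k}\,
 \Phi\bigg(\frac{V_\pi^{(m+1)}(\theta)}{V_\pi^{(m)}(\theta)}\bigg)\rmd\theta
 =\int_{\UN}V_U^{(m)}(0)^{2k}\,
 \Phi\bigg(\frac{V_U^{(m+1)}(0)}{V_U^{(m)}(0)}\bigg)\Haar .
\end{equation}
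\end{theorem}

Since $|Z_U'|^2=V_U'^2+N^2V_U^2/4$, the choice $m=0$,
$\Phi(x)=(x^2+N^2/4)^h$ gives the joint moments of $L(s,\pi)$ and $L'(s,\pi)$
themselves. The arithmetic input to both theorems is the following identity.

\begin{theorem}\label{thm:design}
Let $k$ be an integer with $0\leq k<n$, and let $S(U)$ be a symmetric
polynomial in the eigenvalues of $U$, homogeneous of degree $kN$. Then
\begin{equation}\label{eq:design}
 \sum_{\pi\in\cF(Q)}w_\pi\frac{S(U_\pi)}{(\det U_\pi)^k}
 =\int_{\UN}\frac{S(U)}{(\det U)^k}\,\Haar .
\end{equation}
\end{theorem}

The plan of the paper is this. In section \ref{sec:poly} we show that the
joint moments are determined by averages of the form \eqref{eq:design}. In
section \ref{sec:eval} we convert such an average over $\cF(Q)$ into a Fourier
coefficient of a Poincar\'e series on $\GL(n-1)$, unramified at every prime.
In section \ref{sec:hecke} we find Hecke operators which annihilate these
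series. The theorems are proved in section \ref{sec:moments}, and section
\ref{sec:discrete} applies them to sums over extrema and over zeros.

\section{A polynomial representation}\label{sec:poly}

\subsection{Notation and properties of Schur polynomials}

For a partition $\lambda$ we write $|\lambda|$ for its size, $\ell(\lambda)$
for its number of parts, and $s_\lambda$ for the Schur function \cite{Mac}. It
vanishes when evaluated at fewer than $\ell(\lambda)$ variables. We write
$s_\lambda(U)$ for its value at the eigenvalues of $U$, and $e_j$ for the
elementary symmetric functions. We shall need the generating series and the
Jacobi--Trudi identity,
\begin{equation}\label{eq:JT}
 \det(1-zU)^{-1}=\sum_{j\geq0}s_{(j)}(U)z^j,\qquad
 s_\lambda=\det\big(s_{(\lambda_i-i+j)}\big)_{i,j\leq\ell(\lambda)},
\end{equation}
where $s_{(j)}=0$ for $j<0$.

The $s_\lambda$ with $|\lambda|=kN$ and $\ell(\lambda)\leq N$ are a basis for
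the polynomials $S$ in theorem \ref{thm:design}. They are distinct irreducible
characters of $\UN$. The rectangle $\lambda=(k^N)$ gives $(\det U)^k$, and
each of the others has $\lambda_1>k$. Therefore
\begin{equation}\label{eq:orth}
 \int_{\UN}\frac{s_\lambda(U)}{(\det U)^k}\,\Haar=
 \begin{cases}1,&\lambda=(k^N),\\0,&\lambda_1>k.\end{cases}
\end{equation}
The use of these characters to organise moments over function fields is due
to Sawin \cite{Saw}.

\subsection{A polynomial representation for the joint moments}

\begin{proposition}\label{prop:transfer}
Fix an integer $k\geq0$. Suppose that finitely many matrices $U_\pi\in\UN$,
with weights $w_\pi\geq0$, satisfy \eqref{eq:design} for all $S$. Then they
satisfy \eqref{eq:law} for all $m$ and $\Phi$.
\end{proposition}

As in \cite{Winn}, we work with the Fourier transform in the variable $V'/V$.
The point is that, after integration in $\theta$, this transform becomes a
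polynomial. This comes from the fact that $V'/V$ maps a disc to a half-plane.
The same fact underlies the Cauchy law for $k=0$ \cite{AW}, and our use of it
is related to the contour argument of \cite{CG1}.

\begin{lemma}\label{lem:poly}
Let $k,m\geq0$ be integers and let $u\geq0$. There is a symmetric polynomial
$S$, homogeneous of degree $kN$, such that for all $U\in\UN$,
\begin{equation}\label{eq:poly}
 \frac1{2\pi}\int_0^{2\pi}V_U^{(m)}(\theta)^{2k}
 \exp\bigg(\rmi u\frac{V_U^{(m+1)}(\theta)}{V_U^{(m)}(\theta)}\bigg)\rmd\theta
 =\frac{S(U)}{(\det U)^k}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda(z)=\sum_{j=0}^N(-1)^j(1-2j/N)^me_j(U)z^j$. Differentiating
\eqref{eq:V} gives
\[
 V_U^{(m)}(\theta)=(\rmi N/2)^m\det(-U)^{-1/2}\,\rme^{\rmi N\theta/2}
 \Lambda(\rme^{-\rmi\theta}).
\]
The real function $V_U$ has $N$ zeros modulo $2\pi$, counted with
multiplicity. By Rolle's theorem each of its derivatives has at least as many.
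Hence $\Lambda(z)=\prod_{j=1}^N(1-\beta_jz)$ with $|\beta_j|=1$. It follows
that $V_U^{(m+1)}(\theta)/V_U^{(m)}(\theta)=R(\rme^{-\rmi\theta})$, where
\[
 R(z)=\frac{\rmi N}2-\rmi z\frac{\Lambda'(z)}{\Lambda(z)}
 =\frac\rmi2\sum_{j=1}^N\frac{1+\beta_jz}{1-\beta_jz}.
\]
The imaginary part of $R$ is positive for $|z|<1$. So
$H(z)=\Lambda(z)^{2k}\rme^{\rmi uR(z)}$ is holomorphic and bounded in the unit
disc, and extends continuously to all but finitely many boundary points.

The integrand in \eqref{eq:poly} is
$(\rmi N/2)^{2km}\det(-U)^{-k}z^{-kN}H(z)$ at $z=\rme^{-\rmi\theta}$. By
Cauchy's formula and dominated convergence, the mean of $z^{-kN}H(z)$ on the
unit circle is the Taylor coefficient of $z^{kN}$ in $H$. Since
$\Lambda(0)=1$, the coefficient of $z^j$ in each of $\Lambda$, $R$ and $H$ is a
symmetric polynomial in the eigenvalues, homogeneous of degree $j$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:transfer}]
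Haar measure is invariant under $U\mapsto\rme^{-\rmi\theta}U$, so the
right-hand side of \eqref{eq:law} is unchanged if we evaluate at $\theta$ and
average over $\theta$. Each side is the integral of $\Phi$ against a finite
positive measure on $\R$. By lemma \ref{lem:poly} and \eqref{eq:design}, the
Fourier transforms of these two measures agree for $u\geq0$. By complex
conjugation they also agree for $u<0$. The measures are therefore equal.
\end{proof}

\section{Evaluation of the averages over the family}\label{sec:eval}

We use the Kuznetsov formula at a pair of different cusps. For $n=2$ this is
the classical way of inserting a root number into an average. The use of a
simple supercuspidal at one point of the projective line, to force
cuspidality, is familiar from work of Gross and from \cite{HNY}.

\subsection{Whittaker functions and the root number}\label{sec:whittaker}

Let $\cU_m\subset G_m$ be the upper unitriangular group, with character
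$\psi(v)=\psi(v_{12}+\cdots+v_{m-1,m})$. Give
$[\cU_m]=\cU_m(K)\backslash\cU_m(\A)$ volume $1$. For a function $\phi$ on
$G_m(K)\backslash G_m(\A)$ we write
\[
 W(\phi,g)=\int_{[\cU_m]}\phi(vg)\overline{\psi(v)}\,\rmd v .
\]
For $\mu\in\Z^m$ put $p^\mu=\diag(p^{\mu_1},\ldots,p^{\mu_m})$ and
$\delta_m(p^\mu)=|p|^{-\sum_i(m+1-2i)\mu_i}$. We embed $G_r$ in $G_n$ by
$\iota(y)=\diag(y,1)$, and note that
\begin{equation}\label{eq:delta}
 \delta_n(\iota(p^\mu))=|p|^{-|\mu|}\delta_r(p^\mu).
\end{equation}
For $p\neq Q$ let $J_p=G_n(\mathcal O_p)$. Let $J_Q$ consist of the matrices
in $G_n(\mathcal O_Q)$ with last row congruent to $(0,\ldots,0,*)$ modulo $Q$.
We call a partition $\mu$ \emph{allowed at $p$} if $\ell(\mu)\leq n$ when
$p\neq Q$, and if $\ell(\mu)\leq r$ when $p=Q$.

Let $\pi\in\cF(Q)$. By the theory of newvectors \cite{JPSS1,Mat}, the
$J_p$-fixed vectors of $\pi_p$ form a line. This line contains a Whittaker
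function $W_p$ with
\begin{equation}\label{eq:shintani}
 W_p(p^\mu)=\delta_n(p^\mu)^{1/2}s_\mu(\alpha_p)
\end{equation}
for all $\mu$ allowed at $p$, where $\alpha_p=(\alpha_{p,i})_i$. This is
Shintani's formula \cite{Shi} for $p\neq Q$, and is in \cite{Mat,Miy} for
$p=Q$.

At $\infty$, set
\[
 d'=\diag(\varpi^{r-1},\ldots,\varpi,1)\in G_r(K_\infty),\qquad
 d=\diag(\varpi^r,d')\in G_n(K_\infty).
\]
The compact induction of $\chi$ from $K_\infty^\times I$ is
$\bigoplus_\omega\sigma_\omega$. By Frobenius reciprocity, the
$\chi$-eigenvectors in $\sigma_\omega$ form a line, on which $\tilde I$ acts by
$\chi_\omega$. We have $\psi_\infty(dvd^{-1})=\chi(v)$ for
$v\in\cU_n(K_\infty)\cap\tilde I=\cU_n(\mathcal O_\infty)$. So there is a
function $W_\infty$ supported on $\cU_n(K_\infty)d\tilde I$ with
\begin{equation}\label{eq:Winf}
 W_\infty(vdj)=\psi_\infty(v)\chi_\omega(j).
\end{equation}
Being a $\chi_\omega$-eigenvector, it generates a non-zero quotient of the
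irreducible representation $\sigma_\omega$. Hence it spans this line in the
Whittaker model. The newform $\varphi_\pi$ is the element of $\pi$ with
$W(\varphi_\pi,\cdot)=W_\infty\prod_pW_p$.

Let $g^*\in G_n(\A)$ have components
\begin{equation}\label{eq:gstar}
 g_Q=\mat01{Q1_r}0,\qquad
 g_\infty=d\,\Pi^r=\mat0{\varpi^r}{\varpi d'}0,
\end{equation}
and $1$ at all other places.

\begin{lemma}\label{lem:root}
There is a constant $C_0\neq0$ such that $W(\varphi_\pi,g^*)=C_0\epsilon_\pi^r$
for all $\pi\in\cF(Q)$.
\end{lemma}

\begin{proof}
We have $\epsilon_\pi=\epsilon_Q\epsilon_\infty$, the product of the local
factors $\epsilon(\frac12,\pi_v,\psi_v)$ at the two ramified places. The
representation $\sigma_\omega$ is the twist of $\sigma_1$ by
$\omega^{\ord_\infty\det}$. This twist multiplies $\epsilon_\infty$ by
$\omega^{(n+1)-2n}=\omega$. Since $W_\infty(g_\infty)=\omega^r$ by
\eqref{eq:Winf}, it remains to show that $W_Q(g_Q)=\epsilon_Q^r$.

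For a Whittaker function $W$ fixed by $\iota(G_r(\mathcal O_Q))$, put
\[
 \Psi(W;x)=\sum_{\nu_1\geq\cdots\geq\nu_r}
 W(\iota(Q^\nu))\,\delta_r(Q^\nu)^{-1/2}s_\nu(x_1,\ldots,x_r),
\]
where $\nu\in\Z^r$ and $s_\nu$ is the Schur Laurent polynomial. This is the
Rankin--Selberg integral, at $s=\frac12$, of $W$ against the spherical
Whittaker function on $G_r$ with parameters $x_j=|Q|^{-s_j}$. By
\eqref{eq:delta}, \eqref{eq:shintani} and Cauchy's identity,
$\Psi(W_Q;x)=\prod_jL(\frac12+s_j,\pi_Q)$.

Let $\tilde W(g)=W_Q(\mathsf w_n{}^tg^{-1})$, where $\mathsf w_n$ is the
antidiagonal permutation matrix. The local functional equation \cite{JPSS2}
now reads
\[
 \Psi(\tilde W;x^{-1})=\prod_{j=1}^r\epsilon(\tfrac12+s_j,\pi_Q,\psi_Q)
 L(\tfrac12-s_j,\tilde\pi_Q)=\epsilon_Q^r\,x_1\cdots x_r\,(1+\cdots),
\]
where the omitted terms have positive degree in the $x_j^{-1}$. The term
$\nu=(-1,\ldots,-1)$ gives $\tilde W(\iota(Q^{-1}1_r))=\epsilon_Q^r$. Finally,
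$\mathsf w_n\iota(Q1_r)=g_Q\iota(\mathsf w_r)$ and $\iota(\mathsf w_r)\in J_Q$.
\end{proof}

\subsection{Evaluation in terms of Poincar\'e series on $\GL(n)$}

Let $\bmu=(\mu_p)$ be a family of partitions indexed by the primes, almost all
of them empty, and put $\deg\bmu=\sum_p|\mu_p|\deg p$. Take a separate
infinite set of variables for each prime. Let $\cR$ be the graded real algebra
with basis $s_\bmu=\prod_ps_{\mu_p}$, where $s_\bmu$ has degree $\deg\bmu$.
Substituting $\alpha_p$ for the variables at $p$ gives a homomorphism
$a\mapsto a(\pi)$ from $\cR$ to $\mathbb C$.

Suppose that each $\mu_p$ is allowed at $p$. Define
$f_\bmu=f_\infty\prod_pf_{p,\mu_p}$ on $G_n(\A)$ by
\begin{align}
 f_{p,\mu}(vp^\mu\kappa)&=\psi_p(v)\,\delta_n(p^\mu)^{1/2},
 &&v\in\cU_n(K_p),\ \kappa\in J_p,\label{eq:fp}\\
 f_\infty(vzdj)&=\psi_\infty(v)\,\chi(j),
 &&v\in\cU_n(K_\infty),\ z\in K_\infty^\times,\ j\in I,\label{eq:finf}
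\end{align}
each function being zero off the set shown. The Poincar\'e series
\begin{equation}\label{eq:P}
 P_\bmu(g)=\sum_{\gamma\in\cU_n(K)\backslash G_n(K)}f_\bmu(\gamma g)
\end{equation}
is a locally finite sum, with compact support modulo $G_n(K)K_\infty^\times$.
It is invariant under the centre, because
$\A^\times=K^\times K_\infty^\times\prod_p\mathcal O_p^\times$.

\begin{lemma}\label{lem:spectral}
There is a constant $C_1>0$, independent of $\bmu$, such that
\[
 P_\bmu=C_1\sum_{\pi\in\cF(Q)}\overline{s_\bmu(\pi)}\,
 \frac{\varphi_\pi}{\|\varphi_\pi\|^2}.
\]
\end{lemma}

\begin{proof}
The function $P_\bmu$ is fixed by every $J_p$ and is a $\chi$-eigenvector for
$I$. Its translates under $G_n(K_\infty)$ therefore span a quotient of
$\bigoplus_\omega\sigma_\omega$. This representation has no non-zero proper
Jacquet module, so every proper constant term of $P_\bmu$ vanishes. Thus
$P_\bmu$ is a cusp form.

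Each cuspidal $\pi$ to which it has non-zero projection has
$\pi_\infty\cong\sigma_\omega$ for some $\omega$, is unramified at $p\neq Q$,
and has conductor exponent at most $1$ at $Q$. If that exponent were $0$, then
\eqref{eq:fe} would hold with $1-n<0$ in place of $N$. This is impossible for
polynomials with constant term $1$. So $\pi\in\cF(Q)$, and by multiplicity one
$P_\bmu$ is a linear combination of the orthogonal vectors $\varphi_\pi$.

Unfolding the inner product gives
\[
 \langle P_\bmu,\varphi_\pi\rangle=
 \int_{K_\infty^\times\cU_n(\A)\backslash G_n(\A)}
 f_\bmu(g)\overline{W(\varphi_\pi,g)}\,\rmd g .
\]
The factor at $\infty$ is a positive constant, by \eqref{eq:Winf}. The volume
of $\cU_n(K_p)\backslash\cU_n(K_p)p^\mu J_p$ is proportional to
$\delta_n(p^\mu)^{-1}$. So by \eqref{eq:shintani} the factor at $p$ is a fixed
positive multiple of $\overline{s_{\mu_p}(\alpha_p)}$.
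\end{proof}

\subsection{Evaluation in terms of Poincar\'e series on $\GL(n-1)$}

For $\ell(\mu)\leq r$, define $f'_{p,\mu}$ on $G_r(K_p)$ as in \eqref{eq:fp},
with $r$ in place of $n$ and $G_r(\mathcal O_p)$ in place of $J_p$. We do this
for every prime, \emph{including} $Q$. For $\ell(\mu)>r$ put $f'_{p,\mu}=0$.
Let $f'_\infty(y)=f_\infty(\iota(y))$. By the Iwasawa decomposition,
$f'_\infty$ is supported on $\cU_r(K_\infty)\varpi d'G_r(\mathcal O_\infty)$.
Put $f'_\bmu=f'_\infty\prod_pf'_{p,\mu_p}$ and
\begin{equation}\label{eq:Pprime}
 P'[s_\bmu](y)=\sum_{\gamma\in\cU_r(K)\backslash G_r(K)}f'_\bmu(\gamma y),
\end{equation}
and extend linearly to define $P'[a]$ for all $a\in\cR$.

\begin{proposition}\label{prop:recip}
There are a constant $C$ and a point $y^*\in G_r(\A)$ such that, for every
$a\in\cR$ which is homogeneous of degree $rN$,
\begin{equation}\label{eq:recip}
 \sum_{\pi\in\cF(Q)}w_\pi\,\epsilon_\pi^r\,\overline{a(\pi)}=C\,W(P'[a],y^*).
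\end{equation}
\end{proposition}

The degree $rN$ is special because at this degree only one modulus survives
on the geometric side.

\begin{lemma}\label{lem:support}
Let $\deg\bmu=rN$, with each $\mu_p$ allowed at $p$. Suppose that
$f_\bmu(\gamma vg^*)\neq0$ for some $\gamma\in G_n(K)$ and $v\in\cU_n(\A)$.
Then $\gamma_{n1}\in\Fq^\times$, and $\ell(\mu_p)\leq r$ for all $p$.
\end{lemma}

\begin{proof}
Put $c=\gamma_{n1}$, which is also the $(n,1)$ entry of $\gamma v$. At
$p\neq Q$, the support condition in \eqref{eq:fp} gives
\begin{equation}\label{eq:ordp}
 \ord_pc\geq(\mu_p)_n\geq0,\qquad \ord_p\det\gamma=|\mu_p|.
\end{equation}
At $Q$, the $(n,n)$ entry of $\gamma vg_Q$ is $c$. Hence
\[
 \ord_Qc=0,\qquad \ord_Q\det\gamma=|\mu_Q|-r .
\]
So $c$ is a non-zero polynomial. By the product formula and \eqref{eq:N},
\[
 \ord_\infty\det\gamma=r\deg Q-rN=r^2 .
\]
At $\infty$ we have $\gamma vd\,\Pi^r\in\cU_n(K_\infty)zdI$ for some scalar
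$z$. Comparing determinants gives $n\ord_\infty z=r^2+r=nr$. Comparing $(n,n)$
entries, by means of \eqref{eq:gstar}, gives
$\ord_\infty(c\varpi^r)=\ord_\infty z=r$. Thus $c$ has degree $0$, and then
\eqref{eq:ordp} forces $(\mu_p)_n=0$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:recip}]
We may take $a=s_\bmu$. If some $\mu_p$ is not allowed at $p$, both sides of
\eqref{eq:recip} vanish. Otherwise, lemmas \ref{lem:root} and
\ref{lem:spectral} show that the left-hand side is a constant multiple of
$W(P_\bmu,g^*)$. If some $\ell(\mu_p)=n$, both sides again vanish, by lemma
\ref{lem:support}. So assume that $\ell(\mu_p)\leq r$ for all $p$.

Since $f_\bmu$ is invariant under $\Fq^\times$, lemma \ref{lem:support} allows
us to restrict \eqref{eq:P} to $\gamma_{n1}=1$, at the cost of a factor $q-1$.
These cosets have the representatives
\[
 \gamma=\mat0y1x,\qquad y\in\cU_r(K)\backslash G_r(K),\quad x\in K^r,
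\]
where $x$ is a row vector. For $\xi\in\A^r$ and $v\in\cU_r(\A)$,
\[
 \mat0y1x\mat1\xi0{1_r}\mat100v=\mat0{yv}1{(x+\xi)v}.
\]
We combine the sum over $x$ with the integral over $\xi\in(\A/K)^r$. We then
substitute $x\mapsto xv^{-1}$, which preserves both the measure and $x_1$. The
result is
\begin{equation}\label{eq:unfold}
 W(P_\bmu,g^*)=(q-1)\int_{[\cU_r]}\ \sum_{y\in\cU_r(K)\backslash G_r(K)}
 \hat f(yv)\,\overline{\psi(v)}\,\rmd v,
\end{equation}
where
\[
 \hat f(y)=\int_{\A^r}f_\bmu\left(\mat0y1xg^*\right)\overline{\psi(x_1)}\,\rmd x .
\]
This integral is a product of local factors. We calculate them in turn, giving
each $\mathcal O_p$ volume $1$.

At $p\neq Q$, the last row of the argument shows that the integrand vanishes
unless $x\in\mathcal O_p^r$. In that case
\[
 \mat0y1x=\iota(y)\mat0{1_r}1x\in\iota(y)J_p .
\]
By the Iwasawa decomposition of $y$ and \eqref{eq:delta}, the local factor is
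\[
 f_{p,\mu_p}(\iota(y))=|p|^{-|\mu_p|/2}f'_{p,\mu_p}(y).
\]

At $Q$ we have
\[
 \mat0y1xg_Q=\iota(Qy)\mat{1_r}0{Qx}1 .
\]
Again the last row forces $x\in\mathcal O_Q^r$, and then the second matrix on
the right lies in $J_Q$. The local factor is
$|Q|^{-|\mu_Q|/2}f'_{Q,\mu_Q}(Qy)$.

At $\infty$, put $x'=\varpi^{1-r}xd'$, so that $x_1'=x_1$. Then
\[
 \mat0y1xg_\infty=\varpi^r\,\iota(\varpi^{1-r}yd')\mat{1_r}0{x'}1 .
\]
The last row forces $x'\in\varpi\mathcal O_\infty^r$. The final matrix then
lies in $I$, and $\chi$ takes the value $\psi_\infty(x_1)$ on it. This cancels
$\overline{\psi_\infty(x_1)}$, so the local factor is a constant times
$f'_\infty(\varpi^{1-r}yd')$.

The product of the factors $|p|^{-|\mu_p|/2}$ is $q^{-rN/2}$, which does not
depend on $\bmu$. Finally, replace $y$ by $Q^{-1}y$ in \eqref{eq:unfold}. This
has no effect at $p\neq Q$, where $Q$ is a unit. We arrive at
\eqref{eq:recip}, where $y^*$ has component $Q^{-1}\varpi^{1-r}d'$ at $\infty$
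and $1$ elsewhere.
\end{proof}

\section{Some Hecke operators on $\GL(n-1)$}\label{sec:hecke}

Define elements $E_j\in\cR$, of degree $j$, by
\begin{equation}\label{eq:E}
 \sum_{j\geq0}E_ju^j=\prod_p\sum_{i\geq0}(-1)^ie_{i,p}\,u^{i\deg p},
\end{equation}
where $e_{i,p}$ is $e_i$ in the variables at $p$. Evaluated at $\pi$, with
$u=q^{-s}$, this series is $1/L(s,\pi)$. So \eqref{eq:U} and \eqref{eq:JT}
give
\begin{equation}\label{eq:Epi}
 E_j(\pi)=q^{j/2}s_{(j)}(U_\pi).
\end{equation}

\begin{proposition}\label{prop:vanish}
If $a$ lies in the ideal of $\cR$ generated by the $E_j$ with $j>r$, then
$P'[a]=0$.
\end{proposition}

The reason is that $P'[a]$ is built from Eisenstein series whose $L$-functions
are products of $r$ zeta functions of $\Fq[X]$. The reciprocal of such a
product is a polynomial of degree $r$. We give a direct proof, which avoids
the spectral decomposition.

Let $\cK_0=G_r(\mathcal O_\infty)\prod_pG_r(\mathcal O_p)$, and let $\cK$ be
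the normal subgroup of elements congruent to $1$ modulo $\varpi$ at $\infty$.
Let $\cC$ be the space of all functions on $G_r(K)\backslash G_r(\A)/\cK$. If
$\kappa\equiv1\bmod\varpi$, then $\iota(\kappa)\in I$ and
$\chi(\iota(\kappa))=1$ by \eqref{eq:chi}. Hence every $P'[a]$ belongs to
$\cC$.

For a symmetric polynomial $b$ in $r$ variables, let $\tau_b$ be the element
of the spherical Hecke algebra of $G_r(K_p)$ with Satake transform $b$, and put
\[
 (T_p(b)\phi)(y)=\int_{G_r(K_p)}\tau_b(x)\phi(yx^{-1})\,\rmd x .
\]
Restricting to $r$ variables at each prime, we obtain an algebra homomorphism
$T$ from $\cR$ to operators on $\cC$, with $T(s_\bmu)=\prod_pT_p(s_{\mu_p})$.

\begin{lemma}\label{lem:CS}
For all $a\in\cR$ we have $P'[a]=T(a)P'[1]$.
\end{lemma}

\begin{proof}
It is enough to show that $T_p(s_\mu)f'_{p,\emptyset}=f'_{p,\mu}$, which is a
standard form of Shintani's formula. Both sides vanish if $\ell(\mu)>r$.
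Otherwise, let $W_\alpha$ be the spherical Whittaker function on $G_r(K_p)$
with parameters $\alpha$, for the character $\overline\psi_p$. Put
\[
 \mathcal Wf(\alpha)=\int_{\cU_r(K_p)\backslash G_r(K_p)}f(y)W_\alpha(y)\,\rmd y .
\]
The functions $f'_{p,\nu}$, with $\nu_1\geq\cdots\geq\nu_r$ in $\Z$, are a
basis for the spherical $(\cU_r,\psi_p)$-equivariant functions with compact
support modulo $\cU_r(K_p)$. As in lemma \ref{lem:spectral},
$\mathcal Wf'_{p,\nu}=s_\nu$ for a suitable choice of measure. So $\mathcal W$
is injective on these functions. A change of variables gives
$\mathcal W(T_p(b)f)=b\,\mathcal Wf$, and the claim follows.
\end{proof}

For $\phi\in\cC$, let $\phi_0(y)=\int_{[\cU_r]}\phi(vy)\,\rmd v$ be its
constant term.

\begin{lemma}\label{lem:inject}
If $\phi\in\cC$ and $\phi_0=0$, then $\phi=0$.
\end{lemma}

\begin{proof}
Every vector bundle on the projective line is a sum of line bundles. So every
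class in $G_r(K)\backslash G_r(\A)$ has a representative $y=X^\nu\kappa$, with
$\kappa\in\cK_0$ and $\nu_1\geq\cdots\geq\nu_r$. Here
$X^\nu=\diag(X^{\nu_1},\ldots,X^{\nu_r})$ is placed at $\infty$.

Since $\A=K+\big(\varpi\mathcal O_\infty\times\prod_p\mathcal O_p\big)$, every
class in $[\cU_r]$ has a representative $v\in\cK$. Passing from $v$ to
$X^{-\nu}vX^\nu$ multiplies the $(i,j)$ entry at $\infty$ by
$\varpi^{\nu_i-\nu_j}$, which is integral for $i<j$. So $y^{-1}vy\in\cK$, and
$\phi(vy)=\phi(y)$. Therefore $\phi(y)=\phi_0(y)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:vanish}]
By lemma \ref{lem:CS} it suffices to prove that $T(E_j)\phi=0$ for $j>r$ and
$\phi\in\cC$. Hecke operators commute with taking the constant term. So by
lemma \ref{lem:inject} we need only show that $T(E_j)\phi_0=0$.

The function $\phi_0$ lies in the space $\cC_0$ of functions which are right
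invariant under $\cK$, and left invariant under $\cU_r(\A)$ and under diagonal
matrices over $K$. Ad\`elic diagonal matrices act on $\cC_0$ by left
translation. Those in $\cK$ act trivially, by the Iwasawa decomposition and
the normality of $\cK$ in $\cK_0$.

Let $D_i(x)$ be the diagonal matrix with $x$ in position $i$ and $1$ in the
other positions. Define commuting operators on $\cC_0$ by
\begin{align*}
 (Y_{p,i}\phi_0)(y)&=|p|^{-(r+1-2i)/2}\,\phi_0\big(D_i(p^{-1})_p\,y\big),\\
 (Y_i\phi_0)(y)&=q^{-(r+1-2i)/2}\,\phi_0\big(D_i(X)_\infty\,y\big),
\end{align*}
where the subscript shows the place at which the matrix is inserted. By the
definition of the Satake transform, $T_p(b)$ acts on $\cC_0$ as
$b(Y_{p,1},\ldots,Y_{p,r})$.

Invariance under the rational matrix $D_i(p)$ lets us replace $D_i(p^{-1})$ at
$p$ by $D_i(p)$ at all the other places. Now $p$ is a unit at the other
primes, and at $\infty$ it lies in $X^{\deg p}(1+\varpi\mathcal O_\infty)$.
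Hence $Y_{p,i}=Y_i^{\deg p}$. From \eqref{eq:E} and the identity
$\prod_p(1-u^{\deg p})=1-qu$ we obtain, on $\cC_0$,
\[
 \sum_{j\geq0}T(E_j)u^j=\prod_{i=1}^r\prod_p\big(1-(Y_iu)^{\deg p}\big)
 =\prod_{i=1}^r(1-qY_iu).
\]
The right-hand side has degree $r$ in $u$.
\end{proof}

\section{Moments of $L$-functions and their derivatives}\label{sec:moments}

\subsection{The finite $N$ case}

\begin{proof}[Proof of theorem \ref{thm:design}]
Multiplying $S$ by $(\det U)^{r-k}$, we may assume that $k=r$. By linearity we
may take $S=s_\lambda$ with $|\lambda|=rN$ and $\ell(\lambda)\leq N$. If
$\lambda=(r^N)$, both sides of \eqref{eq:design} equal $1$.

Otherwise $\lambda_1>r$, and the right-hand side is $0$ by \eqref{eq:orth}.
Put
\[
 a=\det\big(E_{\lambda_i-i+j}\big)_{i,j\leq\ell(\lambda)}\in\cR,
\]
with $E_j=0$ for $j<0$. This element is homogeneous of degree $rN$. By
\eqref{eq:JT} and \eqref{eq:Epi}, $a(\pi)=q^{rN/2}s_\lambda(U_\pi)$. Every
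entry in the first row of the determinant has index greater than $r$, so
$P'[a]=0$ by proposition \ref{prop:vanish}. Proposition \ref{prop:recip} and
\eqref{eq:U} now give
\[
 \sum_{\pi\in\cF(Q)}w_\pi\det(-U_\pi)^r\,\overline{s_\lambda(U_\pi)}=0 .
\]
Taking the complex conjugate completes the proof.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm:law} and \ref{thm:main}]
Theorem \ref{thm:law} follows from theorem \ref{thm:design} and proposition
\ref{prop:transfer}. Theorem \ref{thm:main} is the case $m=0$,
$\Phi(x)=|x|^{2h}$.
\end{proof}

\subsection{The $N\to\infty$ limit}

\begin{proposition}\label{prop:limit}
Fix $q$, $n$, an integer $0\leq k<n$ and a real number $0\leq h<k+\frac12$. As
$\deg Q\to\infty$,
\begin{equation}\label{eq:limit}
 \sum_{\pi\in\cF(Q)}\frac{w_\pi}{2\pi}\int_0^{2\pi}
 |V_\pi(\theta)|^{2k-2h}|V_\pi'(\theta)|^{2h}\,\rmd\theta
 \sim\tilde F(h,k)(\deg Q)^{k^2+2h}.
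\end{equation}
\end{proposition}

\begin{proof}
The limit \eqref{eq:F} exists and is positive in this range \cite{AKW}, and
$N\sim\deg Q$. Now apply theorem \ref{thm:main}.
\end{proof}

No Euler product appears in \eqref{eq:limit}, and this agrees with the usual
recipe. With harmonic weights and an average over $\theta$, the parameters
$\alpha_p$ are modelled by a Haar distributed element of ${\mathrm U}(n)$. For
$k\leq n$, Cauchy's identity shows that the mean of
$|\det(1-|p|^{-1/2}\alpha_p)|^{-2k}$ is then $(1-|p|^{-1})^{-k^2}$. So each
factor in the analogue of $A(k)$ is $1$.

For half-integer $h$, the right-hand side of \eqref{eq:main} is the finite sum
over partitions in \cite[theorem 2.2]{Winn}. For instance, by
\cite[appendix A]{Winn}, we have for every $q$ and every $n\geq2$,
\[
 \sum_{\pi\in\cF(Q)}\frac{w_\pi}{2\pi}\int_0^{2\pi}|V_\pi V_\pi'|\,\rmd\theta
 =\frac2\pi\sum_{j=0}^{N-1}\binom{N+2}{j+3}\frac{2^j}{N^{j+1}}
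 \sim\frac{\rme^2-5}{4\pi}N^2 .
\]
The constants $\tilde F(\frac12,2)\approx0.00815$ and
$\tilde F(\frac32,2)\approx0.000354$, first found in \cite{Winn}, occur in the
same way as soon as $n\geq3$.

\section{Sums over extrema and over zeros}\label{sec:discrete}

Conrey and Ghosh \cite{CG1} found the second moment of the zeta function at
its successive extrema. Hughes, Keating and O'Connell \cite{HKO} conjectured
the moments of its derivative at the zeros. Both kinds of moment can be
evaluated exactly in our family.

\begin{proposition}\label{prop:discrete}
Let $k$ be an integer with $1\leq k<n$. Then, with $\theta$ running over
$[0,2\pi)$,
\begin{align}
 \sum_{\pi\in\cF(Q)}w_\pi\sum_{V_\pi'(\theta)=0}V_\pi(\theta)^{2k}
 &=2\pi k\,\tilde F_N(\tfrac12,k),\label{eq:extrema}\\
 \sum_{\pi\in\cF(Q)}w_\pi\sum_{V_\pi(\theta)=0}V_\pi'(\theta)^{2k}
 &=\prod_{j=1}^{N-1}\frac{\Gamma(j)\Gamma(j+2k+2)}{\Gamma(j+k+1)^2}.
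 \label{eq:zeros}
\end{align}
\end{proposition}

\begin{proof}
If $U$ has eigenvalues $\rme^{\rmi\theta_j}$, then
\begin{equation}\label{eq:cot}
 \frac{V_U'(\theta)}{V_U(\theta)}
 =\frac12\sum_{j=1}^N\cot\frac{\theta-\theta_j}2 .
\end{equation}
This function decreases strictly from $+\infty$ to $-\infty$ between
consecutive distinct zeros of $V_U$. So each such interval contains exactly
one critical point. The integral of $|V_U^{2k-1}V_U'|$ over the interval is
$1/k$ times the value of $V_U^{2k}$ at that point. Hence \eqref{eq:extrema} is
the case $h=\frac12$ of theorem \ref{thm:main}.

For \eqref{eq:zeros}, consider
\[
 M_U(x)=x^{2k+1}\int_{|V_U'/V_U|>x}V_U(\theta)^{2k}\,\rmd\theta,\qquad x>0.
\]
By \eqref{eq:cot}, the range of integration lies within $N/x$ of the zeros,
and on it $|V_U|\leq\max|V_U'|/x$. So $M_U(x)$ is bounded uniformly in $U$ and
$x$. Now let $x\to\infty$. Near a simple zero $\theta_j$ the range is
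$|\theta-\theta_j|<(1+{\mathrm o}(1))/x$. Near a multiple zero we have
$V_U={\mathrm O}(x^{-2})$, and the contribution tends to $0$. Therefore
\[
 M_U(x)\to\frac2{2k+1}\sum_{j=1}^NV_U'(\theta_j)^{2k}.
\]
By theorem \ref{thm:law} and dominated convergence, the left-hand side of
\eqref{eq:zeros} equals the Haar average of
\[
 \sum_jV_U'(\theta_j)^{2k}
 =\sum_j\prod_{l\neq j}|\rme^{\rmi\theta_l}-\rme^{\rmi\theta_j}|^{2k}.
\]
By Weyl's integration formula this average is $\tilde F_{N-1}(0,k+1)$, as in
\cite{HKO}. That is the stated product, by \cite{KS}.
\end{proof}

\appendix

\section{The family is not empty}\label{app:nonempty}

Let $P$ be the series \eqref{eq:P} with every $\mu_p$ empty. By lemma
\ref{lem:spectral} it is enough to show that $P(d)\neq0$, where $d$ is placed
at $\infty$. The term $\gamma=1$ equals $1$. We shall see that every other
non-zero term also equals $1$.

By strong approximation for $\cU_n$, a contributing coset has a representative
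$\gamma$ lying in every $J_p$. Thus $\gamma\in G_n(\Fq[X])$, $Q$ divides
$\gamma_{n1}$, and the term is $f_\infty(\gamma d)$. Write $\gamma d=vzdj$ as
in \eqref{eq:finf}. Determinants show that $z$ is a unit, so after multiplying
$\gamma$ by a constant we may absorb $z$ into $j$. By the Iwahori
factorisation we may also take $j$ to be lower triangular. Then $\gamma=vb$,
where $b=djd^{-1}$ is lower triangular with diagonal entries in
$1+\varpi\mathcal O_\infty$.

The entry $\gamma_{nn}=b_{nn}$ is a polynomial, so it equals $1$. Left
multiplication by an element of $\cU_n(\Fq[X])$ therefore clears the rest of
the last column of $\gamma$, and hence of $v$. Repeating this on the upper
left blocks, we reach $v=1$. The term is then $\chi(j)=\psi_\infty(j_{n1})$.
But $\gamma_{n1}=\varpi^{-r}j_{n1}$ is a multiple of $Q$ of degree less than
$r$. So $j_{n1}=0$, and the term equals $1$.

\section{A discrete ensemble with the same joint moments}

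Proposition \ref{prop:transfer} also shows what joint moments with integer $k$
cannot detect. In Tao's alternative ensemble (see \cite{RV}) the eigenvalues
are $2N$-th roots of unity, with probability proportional to the squared
modulus of their Vandermonde determinant. Tao observed that its moments of
order at most $N$ agree with those of the CUE.

Let $k\leq N$ and $|\lambda|=kN$. Expanding the determinants, as in \cite{RV},
the mean of $(\det U)^{-k}s_\lambda(U)$ vanishes unless there is a permutation
$\rho$ with
\[
 \lambda_i+N-i\equiv k+N-\rho(i)\pmod{2N},\qquad i=1,\ldots,N.
\]
The right-hand sides lie in $[0,2N)$. The left-hand sides are non-negative and
have the same sum. So equality holds throughout, and $\lambda=(k^N)$. This
ensemble therefore satisfies \eqref{eq:design}, and hence \eqref{eq:main} for
all admissible real $h$. Yet all its spacings are multiples of half the mean
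spacing. Conjecture \eqref{eq:conj} for integer $k$ thus predicts the same
constants whether the zeros are modelled by the CUE or by this ensemble.

\begin{thebibliography}{99}\small

\bibitem{AW} M.~Aizenman and S.~Warzel, On the ubiquity of the Cauchy
distribution in spectral problems, \emph{Probab. Theory Related Fields}
{\bf163} (2015).

\bibitem{AY} J.~C.~Andrade and M.~Yiasemides, The fourth moment of derivatives
of Dirichlet $L$-functions in function fields, arXiv:1904.04582.

\bibitem{ABGS} T.~Assiotis, B.~Bedert, M.~A.~Gunes and A.~Soor, On a
distinguished family of random variables and Painlev\'e equations,
\emph{Probab. Math. Phys.} {\bf2} (2021).

\bibitem{AKW} T.~Assiotis, J.~P.~Keating and J.~Warren, On the joint moments of
the characteristic polynomials of random unitary matrices, arXiv:2005.13961.

\bibitem{BDPW} J.~Bergstr\"om, A.~Diaconu, D.~Petersen and C.~Westerland,
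Hyperelliptic curves, the scanning map, and moments of families of quadratic
$L$-functions, preprint (2023).

\bibitem{BW} T.~Bothner and F.~Wei, Joint moments of characteristic polynomials
in the circular Jacobi ensemble and Painlev\'e equations, arXiv:2608.24423.

\bibitem{BH} C.~J.~Bushnell and G.~Henniart, Langlands parameters for
epipelagic representations of $\GL_n$, \emph{Math. Ann.} {\bf358} (2014).

\bibitem{Con} J.~B.~Conrey, The fourth moment of derivatives of the Riemann
zeta-function, \emph{Quart. J. Math.} {\bf39} (1988).

\bibitem{CG1} J.~B.~Conrey and A.~Ghosh, A mean value theorem for the Riemann
zeta-function at its relative extrema on the critical line, \emph{J. London
Math. Soc.} {\bf32} (1985).

\bibitem{CG2} J.~B.~Conrey and A.~Ghosh, On mean values of the zeta-function,
II, \emph{Acta Arith.} {\bf52} (1989).

\bibitem{Deh} P.-O.~Dehaye, Joint moments of derivatives of characteristic
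polynomials, \emph{Algebra Number Theory} {\bf2} (2008).

\bibitem{GJ} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple
algebras}, Lecture Notes in Math. {\bf260}, Springer (1972).

\bibitem{GR} B.~H.~Gross and M.~Reeder, Arithmetic invariants of discrete
Langlands parameters, \emph{Duke Math. J.} {\bf154} (2010).

\bibitem{Hall} R.~R.~Hall, A Wirtinger type inequality and the spacing of the
zeros of the Riemann zeta-function, \emph{J. Number Theory} {\bf93} (2002).

\bibitem{HNY} J.~Heinloth, B.~C.~Ng\^o and Z.~Yun, Kloosterman sheaves for
reductive groups, \emph{Ann. of Math.} {\bf177} (2013).

\bibitem{Hug} C.~P.~Hughes, \emph{On the characteristic polynomial of a random
unitary matrix and the Riemann zeta function}, PhD thesis, Bristol (2001).

\bibitem{HKO} C.~P.~Hughes, J.~P.~Keating and N.~O'Connell, Random matrix
theory and the derivative of the Riemann zeta function, \emph{Proc. R. Soc.
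Lond. A} {\bf456} (2000).

\bibitem{Ing} A.~E.~Ingham, Mean-value theorems in the theory of the Riemann
zeta-function, \emph{Proc. London Math. Soc.} {\bf27} (1928).

\bibitem{JPSS1} H.~Jacquet, I.~I.~Piatetski-Shapiro and J.~Shalika, Conducteur
des repr\'esentations du groupe lin\'eaire, \emph{Math. Ann.} {\bf256} (1981).

\bibitem{JPSS2} H.~Jacquet, I.~I.~Piatetski-Shapiro and J.~Shalika,
Rankin--Selberg convolutions, \emph{Amer. J. Math.} {\bf105} (1983).

\bibitem{KaSa} N.~M.~Katz and P.~Sarnak, \emph{Random matrices, Frobenius
eigenvalues, and monodromy}, Amer. Math. Soc. (1999).

\bibitem{KS} J.~P.~Keating and N.~C.~Snaith, Random matrix theory and
$\zeta(1/2+\rmi t)$, \emph{Comm. Math. Phys.} {\bf214} (2000).

\bibitem{KL} A.~Knightly and C.~Li, Simple supercuspidal representations of
$\GL(n)$, \emph{Taiwanese J. Math.} {\bf19} (2015).

\bibitem{Laf} L.~Lafforgue, Chtoucas de Drinfeld et correspondance de
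Langlands, \emph{Invent. Math.} {\bf147} (2002).

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd edition, Oxford (1995).

\bibitem{Mat} N.~Matringe, Essential Whittaker functions for $\GL(n)$,
\emph{Doc. Math.} {\bf18} (2013).

\bibitem{MPPR} J.~Miller, P.~Patzt, D.~Petersen and O.~Randal-Williams, Uniform
twisted homological stability, preprint (2024).

\bibitem{Miy} M.~Miyauchi, Whittaker functions associated to newforms for
$\GL(n)$ over $p$-adic fields, \emph{J. Math. Soc. Japan} {\bf66} (2014).

\bibitem{Mon} H.~L.~Montgomery, The pair correlation of zeros of the zeta
function, \emph{Proc. Sympos. Pure Math.} {\bf24} (1973).

\bibitem{NW} J.~Najnudel and F.~Wei, Joint complex moments of the Riemann zeta
function and its derivative, arXiv:2611.21551.

\bibitem{RV} B.~Rodgers and H.~S.~Vallabhaneni, Autocorrelations of
characteristic polynomials for the Alternative Circular Unitary Ensemble,
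arXiv:2301.00268.

\bibitem{Saw} W.~Sawin, A representation theory approach to integral moments of
$L$-functions over function fields, arXiv:1810.01303.

\bibitem{Shi} T.~Shintani, On an explicit formula for class-1 ``Whittaker
functions'' on $\GL_n$ over $P$-adic fields, \emph{Proc. Japan Acad.} {\bf52}
(1976).

\bibitem{Winn} B.~Winn, Derivative moments for characteristic polynomials from
the CUE, \emph{Comm. Math. Phys.} {\bf315} (2012).

\end{thebibliography}
\end{document}
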